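\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}

\title{A short proof of the formulas for the Virasoro action on Hall-Littlewood polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the formulas of Liu and Yang for Virasoro operators acting on Hall-Littlewood polynomials at roots of unity from a single telescoping sum.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Hall-Littlewood polynomials form a one-parameter family of symmetric functions which connects Schur polynomials with Schur Q-polynomials (see \cite{L} and \cite{Mac}). When the parameter is an $n$-th root of unity, they are independent of every $n$-th power sum, and so is the partition function of the generalized Kontsevich model with potential of degree $n+1$. This led Mironov and Morozov \cite{MM} to expand that partition function in Hall-Littlewood polynomials. To impose the Virasoro constraints on such an expansion, one has to know what the Virasoro operators do to each term. Liu and Yang answered this question in \cite{LY1}. The purpose of this paper is to give a much shorter proof of their two formulas.

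We keep the notation of \cite{LY1}. Let $\mathbf{t}=(t_1,t_2,\dots)$, so that $p_k:=kt_k$ is the $k$-th power sum. The Hall-Littlewood polynomial $Q_\la(\mathbf{t};\rho)$ is defined for every $\la\in\mathbb{Z}^l$ (see Section \ref{sec:pre}). For $n\geq 2$, let $\xi_n$ be a primitive $n$-th root of unity and put $Q^{(n)}_\la:=Q_\la(\mathbf{t};\xi_n)$. The Virasoro operators are
\begin{equation}\label{eqn:L}
L_m^{(n)}:=\sum_{\substack{k\geq 1\\ n\nmid k}}p_k\frac{\partial}{\partial t_{k+mn}}
+\frac12\sum_{\substack{k=1\\ n\nmid k}}^{mn-1}\frac{\partial^2}{\partial t_k\partial t_{mn-k}}
+\frac12\sum_{\substack{k=1\\ n\nmid k}}^{-mn-1}p_k\,p_{-mn-k}
+\delta_{m,0}\frac{n^2-1}{24}
\end{equation}
for $m\in\mathbb{Z}$, where $p_k$ and $\partial/\partial t_k$ are read as $0$ for $k\leq 0$. Write $\ep_1,\dots,\ep_l$ for the standard basis of $\mathbb{Z}^l$. The first formula concerns the operators with $m\geq 0$.

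\begin{thm}[{\cite[Theorem 1.1]{LY1}}]\label{thm:pos}
Let $n\geq 2$, $m\geq 0$ and $\la\in\mathbb{Z}^l$. Then
\[
L_m^{(n)}Q^{(n)}_\la=\sum_{i=1}^l\la_i\,Q^{(n)}_{\la-mn\ep_i}
+\sum_{k=1}^{mn-1}\sum_{1\leq j<i\leq l}(1-\xi_n^{-k})\,Q^{(n)}_{\la-k\ep_i-(mn-k)\ep_j}
+\delta_{m,0}\frac{n^2-1}{24}\,Q^{(n)}_\la .
\]
\end{thm}

The second formula involves the coefficients $c_\mu$ in the expansion of a power sum in Hall-Littlewood polynomials, which are recalled in equation \eqref{eqn:c}. We write $\mu\vdash k$ if $\mu$ is a partition of $k$, $l(\mu)$ for its number of parts, and $(\la,\mu)$ for the concatenation of $\la$ and $\mu$.

\begin{thm}[{\cite[Theorem 1.2]{LY1}}]\label{thm:neg}
Let $n\geq 2$, $m\geq 1$ and $\la\in\mathbb{Z}^l$. Then
\begin{align*}
L_{-m}^{(n)}Q^{(n)}_\la
={}&\sum_{i=1}^l\Big(\la_i+\frac{m(n-1)}{2}\Big)Q^{(n)}_{\la+mn\ep_i}
+\sum_{\substack{k=1\\ n\nmid k}}^{mn-1}\sum_{1\leq j<i\leq l}\xi_n^k\,Q^{(n)}_{\la+k\ep_i+(mn-k)\ep_j}\\
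&+\sum_{\substack{k=1\\ n\nmid k}}^{mn-1}\sum_{i=1}^l\sum_{\mu\vdash k}\xi_n^k\,c_\mu(\xi_n)\,Q^{(n)}_{(\la+(mn-k)\ep_i,\,\mu)}\\
&+\frac12\sum_{\substack{k=1\\ n\nmid k}}^{mn-1}\sum_{\mu\vdash k}c_\mu(\xi_n)
\Big(\sum_{j=1}^{l(\mu)}Q^{(n)}_{(\la,\,\mu+(mn-k)\ep_j)}+\sum_{\nu\vdash mn-k}c_\nu(\xi_n)\,Q^{(n)}_{(\la,\mu,\nu)}\Big).
\end{align*}
\end{thm}

A version of the case $m=1$ of Theorem \ref{thm:pos} was stated without proof in \cite{MM}. For $n=2$, equivalent formulas were obtained from Pfaffian identities in \cite{ASY1} and \cite{ASY2}; see also \cite{LY2}. A later treatment in \cite{LY3} covers higher W-type operators as well, but it rests on anticommutation relations that are special to $\rho=0$ and $\rho=-1$. For general $n$, the only earlier proof known to us is the one in \cite{LY1}. It works with the individual modes of Jing's vertex operator \cite{J}. It truncates the Virasoro operators, extracts an auxiliary identity from the degree operator, computes the commutators of the first and second order parts with each mode, and then carries out two inductions on the length of $\la$.

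We replace these steps by differentiating one explicit series. The generating function of all $Q_\la$ with $\la\in\mathbb{Z}^l$ is an exponential $e^S$ in auxiliary variables $u_1,\dots,u_l$, and $S$ is affine in $\mathbf{t}$. We apply to $S$ the difference between the first order part of $L_m^{(n)}$ and the vector field $\sum_i u_i^{mn+1}\partial/\partial u_i$. For either sign of $m$, the result telescopes, because $1-\xi_n^k$ is periodic in $k$. The quadratic part of $L_m^{(n)}$ merely multiplies $e^S$ by a Laurent polynomial. Both theorems then follow by taking the coefficient of $u_1^{\la_1}\cdots u_l^{\la_l}$.

The generating function is classical (see \cite{L}, \cite[III, (2.15)]{Mac} and \cite{J}). Trading a Virasoro operator for a vector field in the positions of vertex operators is the idea of the conformal Ward identities \cite{BPZ}. It was used for one-row Q-polynomials and $m=-1,-2$ in \cite[Section 3]{ASY2}. Our Lemma \ref{lem:tel} plays the role of \cite[Proposition 3.3]{LY1}, which depends on the same periodicity. No result of \cite{LY1} is used below. The only fact we quote is the classical expansion of $p_k$, which supplies the numbers $c_\mu$ in Theorem \ref{thm:neg}.

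The generating function and the expansion of $p_k$ are recalled in Section \ref{sec:pre}. Theorems \ref{thm:pos} and \ref{thm:neg} are proved in Section \ref{sec:proof}.

\section{Preliminaries}
\label{sec:pre}

\subsection{Hall-Littlewood polynomials}

Let $\Lambda:=\mathbb{C}[p_1,p_2,\dots]$, let $\rho\in\mathbb{C}$, and put $a_k:=1-\rho^k$. Jing's operators $B_r$ on $\Lambda$ are given by
\begin{equation}\label{eqn:B}
B(u)=\sum_{r\in\mathbb{Z}}B_ru^r:=\exp\Big(\sum_{k\geq1}\frac{a_k}{k}\,p_ku^k\Big)\exp\Big(-\sum_{k\geq1}u^{-k}\frac{\partial}{\partial p_k}\Big).
\end{equation}
For $\la\in\mathbb{Z}^l$, set $B_\la:=B_{\la_1}\cdots B_{\la_l}$ and $Q_\la=Q_\la(\mathbf{t};\rho):=B_\la\cdot 1$. This is the definition used in \cite{LY1}, and for partitions it gives the classical Hall-Littlewood polynomials \cite{J}. Note that $B_\la Q_\mu=Q_{(\la,\mu)}$.

Fix $l$, write $u^\la:=u_1^{\la_1}\cdots u_l^{\la_l}$, and let
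\[
F:=\sum_{\la\in\mathbb{Z}^l}Q_\la u^\la .
\]
For $r,s\in\mathbb{Z}$, put
\[
\si_r:=\sum_{i}u_i^r,\qquad R_{r,s}:=\sum_{i>j}u_i^ru_j^s,\qquad D_r:=\sum_i u_i^{r+1}\frac{\partial}{\partial u_i},
\]
where $i$ and $j$ range over $1,\dots,l$. Then
\begin{equation}\label{eqn:square}
\si_r\si_s=\si_{r+s}+R_{r,s}+R_{s,r}.
\end{equation}
Let $[u^\la]$ denote the coefficient of $u^\la$. Since $(D_r+r\si_r)F=\sum_iu_i\frac{\partial}{\partial u_i}(u_i^rF)$, we have
\begin{equation}\label{eqn:coef}
\begin{gathered}
{[u^\la]}\,\si_rF=\sum_iQ_{\la-r\ep_i},\qquad
[u^\la]\,R_{r,s}F=\sum_{i>j}Q_{\la-r\ep_i-s\ep_j},\\
[u^\la]\,(D_r+r\si_r)F=\sum_i\la_iQ_{\la-r\ep_i}.
\end{gathered}
\end{equation}
Finally, put
\[
S:=\sum_{k\geq1}\frac{a_k}{k}\big(p_k\si_k-R_{k,-k}\big),\qquad y_k:=p_k-\si_{-k}\quad(k\geq1).
\]
All computations take place in the ring of formal power series over $\Lambda$ in $u_1,u_2/u_1,\dots,u_l/u_{l-1}$, with these $l$ variables inverted. The $k$-th term of $S$ has order at least $k$ in these variables, so $S$ and $e^S$ are well defined. Operators on $\Lambda$ act on series coefficientwise.

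\begin{lem}\label{lem:gen}
We have $F=e^S$. More generally, for any $f=f(p_1,p_2,\dots)\in\Lambda$,
\begin{equation}\label{eqn:gen}
\sum_{\la\in\mathbb{Z}^l}(B_\la f)\,u^\la=f(y_1,y_2,\dots)\,e^S .
\end{equation}
\end{lem}
{\bf Proof}:
The left side is $B(u_1)\cdots B(u_l)f$. By Taylor's formula, $B(u_i)$ substitutes $p_k-u_i^{-k}$ for each $p_k$ and then multiplies by $\exp(\sum_k\frac{a_k}{k}p_ku_i^k)$. The polynomial $f$ undergoes all $l$ substitutions and becomes $f(y_1,y_2,\dots)$. The exponential introduced by $B(u_i)$ undergoes the substitutions of the $B(u_j)$ with $j<i$, so its exponent becomes $\sum_k\frac{a_k}{k}u_i^k\,(p_k-\sum_{j<i}u_j^{-k})$. These $l$ exponents add up to $S$.
$\Box$

\subsection{Multiplication formula}

Let $\phi_r(\rho):=\prod_{i=1}^r(1-\rho^i)$, and let $m_i(\mu)$ be the number of parts of $\mu$ equal to $i$. By \cite[III, (2.11), (7.1) and Section 7, Example 2]{Mac}, we have the identity
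\begin{equation}\label{eqn:c}
p_k=\sum_{\mu\vdash k}c_\mu(\rho)\,Q_\mu,\qquad
c_\mu(\rho):=\frac{\rho^{\sum_i(i-1)\mu_i}\,\phi_{l(\mu)-1}(\rho^{-1})}{\prod_{i\geq1}\phi_{m_i(\mu)}(\rho)},
\end{equation}
of rational functions of $\rho$. It may be evaluated at $\rho=\xi_n$ whenever $n\nmid k$. Indeed, some $m_i(\mu)$ is then not divisible by $n$, so $\sum_i\lfloor m_i(\mu)/n\rfloor\leq\lfloor(l(\mu)-1)/n\rfloor$. Since $\phi_r(\rho^{\pm1})$ vanishes to order $\lfloor r/n\rfloor$ at $\xi_n$, the function $c_\mu$ has no pole there.

Now let $\rho=\xi_n$ and $n\nmid k$. Equations \eqref{eqn:gen} and \eqref{eqn:c} give
\begin{equation}\label{eqn:y}
[u^\la]\,y_kF=B_\la\, p_k=\sum_{\mu\vdash k}c_\mu(\xi_n)\,Q_{(\la,\mu)} .
\end{equation}
As $p_k=\si_{-k}+y_k$, this is the multiplication formula of \cite[Proposition 2.4]{LY1}:
\begin{equation}\label{eqn:mult}
p_kQ_\la=\sum_{i=1}^lQ_{\la+k\ep_i}+\sum_{\mu\vdash k}c_\mu(\xi_n)\,Q_{(\la,\mu)} .
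\end{equation}

\section{Action of Virasoro operators on Hall-Littlewood polynomials}
\label{sec:proof}

From now on $\rho=\xi:=\xi_n$, and we omit the superscript $(n)$. Fix $m\geq0$ and put
\[
N:=mn,\qquad K:=\{k\in\mathbb{Z}\mid 0<k<N,\ n\nmid k\}.
\]
The set $K$ has $m(n-1)$ elements and is invariant under $k\mapsto N-k$. The sequence $a_k=1-\xi^k$ has period $n$ and vanishes when $n\mid k$. Moreover,
\begin{equation}\label{eqn:a}
\sum_{k\in K}a_k=N,\qquad a_{N-k}=1-\xi^{-k},\qquad a_ka_{N-k}=a_k+a_{N-k}.
\end{equation}
Let $\widehat{L}_{\pm m}$ be the first order part of $L_{\pm m}$, that is, the first sum in \eqref{eqn:L}.

\begin{lem}\label{lem:tel}
We have
\begin{align}
\widehat{L}_mF&=\Big(D_N-\sum_{k\in K}a_kR_{k,N-k}\Big)F,\label{eqn:tel+}\\
\widehat{L}_{-m}F&=\Big(D_{-N}-\sum_{k\in K}a_k\big(p_k\si_{k-N}-R_{k-N,-k}\big)\Big)F.\label{eqn:tel-}
\end{align}
\end{lem}
{\bf Proof}:
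Let $M=\pm N$. Since $\widehat{L}_{\pm m}-D_M$ is a derivation and $F=e^S$, it is enough to apply this operator to $S$. From $\partial S/\partial t_k=a_k\si_k$ and the definition of $D_M$,
\[
\widehat{L}_{\pm m}S=\sum_{k\geq1}a_k\,p_{k-M}\,\si_k,\qquad
D_MS=\sum_{k\geq1}a_k\big(p_k\si_{k+M}-R_{k+M,-k}+R_{k,M-k}\big).
\]
With $T_k:=p_{k-M}\,\si_k-R_{k,M-k}$ for $k\in\mathbb{Z}$, this says that
\[
(\widehat{L}_{\pm m}-D_M)S=\sum_{k\geq1}a_k\,(T_k-T_{k+M}).
\]
The order of $T_k$ tends to infinity as $k\to\infty$, and $a_{k+N}=a_k$, so the sum telescopes. For $M=N$ it equals $\sum_{k=1}^Na_kT_k$, which gives \eqref{eqn:tel+} because $p_{k-N}=0$ for $k\leq N$. For $M=-N$ it equals $-\sum_{k=1}^Na_kT_{k-N}$, which gives \eqref{eqn:tel-}.
$\Box$

\medskip
It remains to add the quadratic parts of the operators.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:pos}}:
As $\partial S/\partial t_k=a_k\si_k$ does not depend on $\mathbf{t}$, the second order part of $L_m$ multiplies $F$ by
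\[
\frac12\sum_{k\in K}a_ka_{N-k}\,\si_k\si_{N-k}=\sum_{k\in K}a_k\,\si_k\si_{N-k}=\sum_{k\in K}a_k\big(\si_N+R_{k,N-k}+R_{N-k,k}\big).
\]
Here we used \eqref{eqn:a}, the symmetry of $K$, and \eqref{eqn:square}. When we add \eqref{eqn:tel+}, the terms $a_kR_{k,N-k}$ cancel. Replacing $k$ by $N-k$ in the terms $a_kR_{N-k,k}$, we get
\[
L_mF=\Big(D_N+N\si_N+\sum_{k\in K}(1-\xi^{-k})R_{k,N-k}+\delta_{m,0}\frac{n^2-1}{24}\Big)F.
\]
By \eqref{eqn:coef}, the coefficient of $u^\la$ in this identity is the required formula, since $1-\xi^{-k}=0$ when $n\mid k$.
$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{thm:neg}}:
For $m\geq 1$ we have $L_{-m}=\widehat{L}_{-m}+\frac12\sum_{k\in K}p_kp_{N-k}$. Put $U_k:=R_{-k,k-N}+\si_{k-N}\,y_k$. Substituting $p_r=y_r+\si_{-r}$ and using \eqref{eqn:square}, we find
\begin{align*}
p_k\si_{k-N}-R_{k-N,-k}&=\si_{-N}+U_k,\\
p_kp_{N-k}&=\si_{-N}+U_k+U_{N-k}+y_ky_{N-k}.
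\end{align*}
Insert these in \eqref{eqn:tel-} and in the quadratic part. By \eqref{eqn:a}, the symmetry of $K$, and $1-a_k=\xi^k$,
\[
L_{-m}F=\Big(D_{-N}-N\si_{-N}+\frac{m(n-1)}{2}\,\si_{-N}+\sum_{k\in K}\xi^kU_k+\frac12\sum_{k\in K}y_ky_{N-k}\Big)F.
\]
Take the coefficient of $u^\la$. By \eqref{eqn:coef}, the first three terms and the summands $R_{-k,k-N}$ of the $U_k$ give the first line of the required formula. By \eqref{eqn:y}, the summands $\si_{k-N}\,y_k$ give the second line. Finally, \eqref{eqn:gen}, \eqref{eqn:c} and \eqref{eqn:mult} show that
\begin{align*}
[u^\la]\,y_ky_{N-k}F=B_\la(p_{N-k}\,p_k)&=\sum_{\mu\vdash k}c_\mu(\xi)\,B_\la(p_{N-k}\,Q_\mu)\\
&=\sum_{\mu\vdash k}c_\mu(\xi)\Big(\sum_{j=1}^{l(\mu)}Q_{(\la,\,\mu+(N-k)\ep_j)}+\sum_{\nu\vdash N-k}c_\nu(\xi)\,Q_{(\la,\mu,\nu)}\Big),
\end{align*}
which gives the third line.
$\Box$

\begin{rem}
The values of the $c_\mu(\xi)$ play no role in the proof. Theorem \ref{thm:neg} holds for any numbers $c_\mu$ such that $p_k=\sum_{\mu\vdash k}c_\mu Q^{(n)}_\mu$ for all $k\in K$. In particular, one may leave out all partitions $\mu$ and $\nu$ whose Hall-Littlewood polynomials vanish at $\rho=\xi$.
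\end{rem}

\begin{rem}
The telescoping in Lemma \ref{lem:tel} uses only the periodicity of $a_k$, so it also applies to the Schur polynomials $s_\la=Q_\la(\mathbf{t};0)$, for which $a_k=1$. For $m\geq1$, let $L_m^S:=\sum_{k\geq1}p_k\frac{\partial}{\partial t_{k+m}}+\frac12\sum_{k=1}^{m-1}\frac{\partial^2}{\partial t_k\partial t_{m-k}}$. Taking $M=m$, we get
\[
L_m^SF=\Big(D_m-\sum_{k=1}^mR_{k,m-k}+\frac12\sum_{k=1}^{m-1}\si_k\si_{m-k}\Big)F
=\Big(D_m+\frac{m-1}{2}\,\si_m-R_{m,0}\Big)F.
\]
Since $R_{m,0}=\sum_i(i-1)u_i^m$, this is the formula $L_m^Ss_\la=\sum_i\big(\la_i-\frac{2i+m-1}{2}\big)s_{\la-m\ep_i}$ from the appendix of \cite{LY1}.
\end{rem}

\end{document}
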